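# Lefschetz theorems for class groups with an arbitrary base locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a normal complex projective variety and let $Z\subset X$ be any closed subscheme of codimension at least two, with $\mathcal I_Z(d-1)$ globally generated. We study the class group of the normalization of a hypersurface of degree $d$ through $Z$. For $\dim X\ge4$ we remove both local hypotheses from the Grothendieck–Lefschetz theorem of Brevik and Nollet. For $\dim X=3$, where they obtain only an injection, we determine exactly when the Noether–Lefschetz isomorphism holds. As an application, every normal algebraic singularity is formally isomorphic to one whose class group is generated by the canonical class. This answers a question of Srinivas.

## 1. Introduction

We work over $\mathbb C$. "General" means outside a proper Zariski closed subset, and "very general" means outside a countable union of such subsets.

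**Setting.** $X\subset\mathbb P^N$ is a normal projective variety of dimension $n\ge3$. The closed subscheme $Z\subset X$ has codimension $\ge2$ and may be empty. The integer $d\ge2$ is such that $\mathcal I_Z(d-1)$ is globally generated. We write $Y$ for a member of $|\mathcal I_Z(d)|$ and $Y^\nu$ for its normalization. (The value $d=1$ would force $Z=\emptyset$; for that case see [RS1] and Theorem D.)

### 1.1. Known results

Brevik and Nollet [BN3, Theorem 1.1] assume that each codimension two component $Z_i$ of $Z$ satisfies:

- **(a)** $Z_i\not\subset\operatorname{Sing}X$;
- **(b)** $Z_i$ has generic embedding dimension at most $n-1$.

For general $Y$ they prove that
$$\bigoplus_i\mathbb Z\cdot\operatorname{Supp}Z_i\ \oplus\ \operatorname{Cl}X\longrightarrow\operatorname{Cl}Y\tag{1}$$
is an isomorphism if $n\ge4$, and is injective with finitely generated cokernel if $n=3$. This extends the case $Z=\emptyset$, due to Ravindra and Srinivas [RS1]. For $n=3$ they expect an isomorphism for very general $Y$ under stronger positivity hypotheses.

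The strongest results on surjectivity for $n=3$ that we know of are the following.

- **Smooth $X$ and $Y$.** The case of a smooth curve $Z$ with $K_X(d)$ globally generated is in [BN3]. Di Gennaro and Franco [DF] describe the Néron–Severi group when the vanishing cohomology is not of type $(1,1)$.
- **$X=\mathbb P^3$.** The map (1) is an isomorphism if (b) holds, $d\ge4$, and either $H^0(\mathcal I_Z(d-2))\ne0$ or $Z$ is reduced of embedding dimension two [BN1].
- **$Z=\emptyset$, with $X$ smooth or having isolated singularities.** The smooth case is Moishezon's theorem [Mo]; see also [BN5]. Versions with rational coefficients for isolated singularities are in [DF] and [Kl].
- **$Z=\emptyset$, with $X$ normal.** Ravindra and Srinivas [RS2] prove surjectivity when the adjoint sheaf is globally generated. Ji [Ji] proves surjectivity up to torsion for $d=4$ and $d\ge6$, also in positive characteristic.

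### 1.2. The main theorem

Let $b:W\to X$ be the normalized blow-up of $Z$. Among the prime divisors in $b^{-1}(Z)$, let $E_1,\dots,E_s$ be those whose image has codimension two, and let $F_j$ be the others. Put
$$X^\sharp=W\setminus\bigcup_jF_j .$$
For general $Y$, the strict transform $S\subset W$ is normal and maps birationally to $Y^\nu$. We show in §4 that restricting to $S$ and pushing forward defines a homomorphism
$$\alpha:\operatorname{Cl}X^\sharp\longrightarrow\operatorname{Cl}Y^\nu .$$

Call an integral surface $T\subset\mathbb P^N$ **special** if it is covered by lines or if $(T^\nu,\mathcal O(1))\cong(\mathbb P^2,\mathcal O(2))$. When $n=3$, call $(X,Z,d)$ **exceptional** if both of the following hold:

- every component of a general member of $|\mathcal I_Z(d-1)|$ is special;
- $|\mathcal I_Z(d-1)|$ is not composed with a pencil of planes.

Here *composed with a pencil of planes* means that the associated rational map has one-dimensional image and that the components of its general fibre are planes in $\mathbb P^N$.

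**Theorem A.** *In the setting above there is an exact sequence*
$$0\to\bigoplus_{i=1}^s\mathbb ZE_i\to\operatorname{Cl}X^\sharp\to\operatorname{Cl}X\to0 .$$
*A general $Y$ is integral. Exactly $s$ prime divisors $\Gamma_1,\dots,\Gamma_s$ of $Y^\nu$ lie over $Z$, and $\alpha(E_i)=\Gamma_i$. Moreover:*

1. *If $n\ge4$, then $\alpha$ is an isomorphism for general $Y$.*
2. *If $n=3$, then for general $Y$ the map $\alpha$ is injective and its cokernel is free of finite rank.*
3. *If $n=3$ and $(X,Z,d)$ is not exceptional, then $\alpha$ is an isomorphism for very general $Y$. If $(X,Z,d)$ is exceptional, then $\alpha$ has nonzero cokernel for general $Y$.*
4. *If (a) and (b) hold, then a general $Y$ is regular in codimension one and $\alpha$ is the map (1).*

Part 1 removes (a) and (b) from [BN3]; like that result, it is deduced from [RS1]. Part 3 is the main point. It settles the three-dimensional case with no additional hypothesis and with integral coefficients. Two consequences make it explicit.

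**Corollary B.** *Let $n=3$ and suppose $\mathcal I_Z(k)$ is globally generated for some $k\ge1$. Then $\alpha$ is an isomorphism for very general $Y$ of every degree $d\ge k+3$. The same holds for $d=k+2$, provided the general member of $|\mathcal I_Z(k)|$ is not a union of planes.*

*In particular, for every normal threefold $X\subset\mathbb P^N$ and very general $Y\in|\mathcal O_X(d)|$, we have $\operatorname{Cl}X\cong\operatorname{Cl}Y$ if $d\ge4$. This also holds for $d=3$ if $X$ is not a linear $\mathbb P^3$.*

The bound $k+3$ is sharp for every $k$. Over $\mathbb C$, the last statement removes both "up to torsion" and the gap at $d=5$ from Ji's theorem.

**Corollary C.** *Let $X=\mathbb P^3$ and $d\ge4$, and assume (b). Then (1) is an isomorphism for very general $Y$ if and only if the surfaces of degree $d-1$ containing $Z$ are not all cones with a common vertex.*

This is the optimal form of the main theorem of [BN1].

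The key step is a version of Moishezon's theorem for arbitrary normal singularities.

**Theorem D.** *Let $W$ be a normal projective threefold and let $\varphi:W\to\mathbb P^r$ be finite and birational onto its image. Put $L=\varphi^*\mathcal O(1)$ and let $\rho:W'\to W$ be a resolution. For a general hyperplane section $S$ of $\varphi$, the map $\operatorname{Cl}W\to\operatorname{Cl}S$ is injective and its cokernel is free of finite rank. Moreover:*

1. *If $H^0(K_{W'}+\rho^*L)\ne0$, the cokernel is zero for very general $S$.*
2. *If $H^0(K_{W'}+\rho^*L)=0$, and some hyperplane section has an ordinary double point at a smooth point of $W$, the cokernel is nonzero for general $S$.*

Thus, when $\varphi$ is birational onto its image, a single adjoint section replaces the global generation required in [RS2].

### 1.3. Srinivas's question

Call a local ring *geometric* if it is the local ring of a complex variety at a closed point. If $A$ is geometric and normal with completion $R$, then $\operatorname{Cl}A$ injects into $\operatorname{Cl}R$, and the image contains the class of $\omega_R=\omega_A\otimes R$.

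Srinivas asked which subgroups of $\operatorname{Cl}R$ arise in this way, and whether $\langle\omega_R\rangle$ always does [Sr, Questions 3.1 and 3.7]. The second question was answered positively for isolated complete intersections [PS], surfaces [PvS], hypersurfaces [BN2], and complete intersections of dimension $\ge3$ [BN3]. Brevik and Nollet asked whether every finitely generated subgroup containing $\omega_R$ arises, and proved this for rational double points [BN2, Question 1.3 and Theorem 1.4]; see also [BN4].

**Theorem E.** *Let $A$ be a geometric normal domain of dimension $\ge2$ with completion $R$. Let $G\subset\operatorname{Cl}R$ be a finitely generated subgroup containing $[\omega_R]$. Assume that $G\subset\operatorname{Cl}A$, or that $A$ has an isolated singularity. Then there are a geometric normal domain $B$ and an isomorphism $\widehat B\cong R$ carrying $\operatorname{Cl}B$ onto $G$.*

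*In particular, $\langle\omega_R\rangle$ always arises, and $R$ is the completion of a geometric UFD if and only if $\omega_R\cong R$.*

This answers Srinivas's second question in general, and the question of Brevik and Nollet for all isolated singularities.

## 2. Results used

We use freely Kawamata–Viehweg vanishing, the classification of surfaces, and Bertini's theorems for morphisms in characteristic zero [Jo]. We also use the following.

**(R1)** [RS1, Theorem 1]. Let $W$ be normal and projective, and let $S$ be a general member of a base point free linear system of ample divisors. Then $\operatorname{Cl}W\to\operatorname{Cl}S$ is an isomorphism if $\dim W\ge4$. It is injective with finitely generated cokernel if $\dim W=3$.

**(R2)** [GM, Part II, §§1.1–1.2]. Let $W^\circ$ be a smooth connected variety of dimension $m$ with a quasi-finite morphism to $\mathbb P^r$. Let $S^\circ$ be the preimage of a general hyperplane. Then the pair $(W^\circ,S^\circ)$ is $(m-1)$-connected.

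**(R3)** [Br, Théorème 5.5], [KW, Chapter IV]. Let $r\ge2$, and let $p_1,p_2$ be the projections from the incidence variety in $\mathbb P^r\times\check{\mathbb P}^r$. Put $\operatorname{Rad}\mathcal F=Rp_{2*}p_1^*\mathcal F[r-1]$. Then ${}^p\mathcal H^0\circ\operatorname{Rad}$ induces an equivalence between the categories of perverse sheaves on $\mathbb P^r$ and on $\check{\mathbb P}^r$, each taken modulo constant perverse sheaves. In particular, if $\mathcal F$ is simple, then ${}^p\mathcal H^0\operatorname{Rad}\mathcal F$ has at most one nonconstant composition factor, counted with multiplicity.

**(R4)** [BBD, 6.2.5]. Let $\rho:W'\to W$ be a projective resolution of an $m$-dimensional variety which is an isomorphism over $W_{\rm reg}$. Then $R\rho_*\mathbb C[m]\cong IC_W\oplus\mathcal K$, with $\mathcal K$ supported on $\operatorname{Sing}W$.

**(R5)** [De, 4.1.1 and 4.2.6], [CDK]. For a smooth projective family over a smooth connected variety, the monodromy representation on the rational cohomology of a fibre is semisimple. Its invariants are the restrictions of classes on any smooth compactification of the total space. On a very general fibre, every Hodge class remains Hodge under all parallel transports.

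**(R6)** [El, Théorème 3]. Let $A$ be a noetherian henselian local ring. Every finite $\widehat A$-module that is locally free on the punctured spectrum is the completion of a finite $A$-module.

## 3. Proof of Theorem D

The space $H^0(K_{W'}+\rho^*L)$ does not depend on the resolution. So we take $\rho$ projective and an isomorphism over $W^\circ=W_{\rm reg}$. We write $K=K_{W'}$ and omit $\rho^*$.

For $t\in\check{\mathbb P}^r$, let $S_t$, $S_t'$, $S_t^\circ$ be the preimages of the corresponding hyperplane in $W$, $W'$, $W^\circ$. Choose a dense open set $U\subset\check{\mathbb P}^r$ over which:

- $S_t$ is normal and irreducible, and $S_t\setminus S_t^\circ$ is finite;
- the $S'_t$ form a smooth family of connected surfaces;
- the pairs $(S'_t,S^\circ_t)$ form a topologically locally trivial family;
- the conclusions of (R1) and (R2) hold.

We shrink $U$ when necessary. For $t\in U$ we have $\operatorname{Cl}W=\operatorname{Pic}W^\circ$ and $\operatorname{Cl}S_t=\operatorname{Pic}S_t^\circ$. By (R1), restriction is injective and its cokernel $Q_t$ is finitely generated.

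**Lemma 3.1.** *$Q_t$ is torsion free.*

*Proof.* Fix $m\ge1$. By (R2), the map $H^i(W^\circ,\mu_m)\to H^i(S_t^\circ,\mu_m)$ is bijective for $i=1$ and injective for $i=2$. These groups agree with étale cohomology. On each variety, the Kummer sequence gives a surjection $H^1(\mu_m)\to\operatorname{Pic}[m]$ and an injection $\operatorname{Pic}/m\to H^2(\mu_m)$.

Suppose $mD=A|_{S_t^\circ}$ with $D\in\operatorname{Pic}S_t^\circ$ and $A\in\operatorname{Pic}W^\circ$. Injectivity on $H^2$ gives $A=mA'$ for some $A'\in\operatorname{Pic}W^\circ$. Then $D-A'|_{S_t^\circ}$ is $m$-torsion, so it comes from $\operatorname{Pic}W^\circ$ by surjectivity on $H^1$. Hence $D$ comes from $\operatorname{Pic}W^\circ$. ∎

The use of (R2) to control torsion also appears in [DF].

Define
$$I_t=\operatorname{im}\big(H^2(W',\mathbb Q)\to H^2(S'_t,\mathbb Q)\big),\qquad N_t=\ker\big(H^2(S'_t,\mathbb Q)\to H^2(S^\circ_t,\mathbb Q)\big),$$
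$$V_t=H^2(S'_t,\mathbb Q)/(I_t+N_t).$$
The space $N_t$ is spanned by the classes of the curves in $S'_t\setminus S^\circ_t$. So each $V_t$ is a Hodge structure of weight two. The $V_t$ form a local system $\mathcal V$ on $U$.

**Lemma 3.2.** *$Q_t\otimes\mathbb Q$ is isomorphic to the image of $\operatorname{NS}(S'_t)_{\mathbb Q}$ in $V_t$. Moreover, $V_t^{0,2}\ne0$ if and only if $H^0(K+L)\ne0$.*

*Proof.* Since $L$ is nef and big, $H^i(W',-L)=0$ for $i<3$. Hence $H^1(\mathcal O_{W'})\cong H^1(\mathcal O_{S'_t})$, and there is an exact sequence
$$0\to H^2(\mathcal O_{W'})\to H^2(\mathcal O_{S'_t})\to H^3(W',-L)\to H^3(\mathcal O_{W'})\to0 .$$

The group $Q_t$ is the quotient of $\operatorname{Pic}S'_t$ by the image of $\operatorname{Pic}W'$ and the curves in $S'_t\setminus S_t^\circ$. The map $\operatorname{Pic}^0W'\to\operatorname{Pic}^0S'_t$ is surjective, so
$$Q_t\otimes\mathbb Q=\operatorname{NS}(S'_t)_{\mathbb Q}\big/\big(\operatorname{im}\operatorname{NS}(W')_{\mathbb Q}+N_t\big).$$
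Polarizable Hodge structures are semisimple, so a Hodge class in $I_t$ lifts to a Hodge class on $W'$. That lift is algebraic by the Lefschetz $(1,1)$ theorem. This proves the first assertion.

Since $N_t$ has type $(1,1)$, the exact sequence and Serre duality give
$$\dim V_t^{0,2}=h^0(K+L)-h^0(K).$$
This is zero if $h^0(K+L)=0$. Otherwise, a fixed nonzero section of $K+L$ does not vanish identically on a general $S'_t$. Multiplication by the equation of such an $S'_t$ then embeds $H^0(K)$ as a proper subspace of $H^0(K+L)$. ∎

The discriminant of the family $S'_t$ may have components coming from the singularities of $W$, so the classical argument by conjugacy of vanishing cycles does not apply directly. We use the Radon transform instead.

**Lemma 3.3.** *The local system $\mathcal V$ is zero or irreducible.*

*Proof.* It suffices to prove this with complex coefficients. Let $\mathcal H$ be the local system with fibres $H^2(S'_t,\mathbb C)$.

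First we show that $\mathcal V_{\mathbb C}$ has at most one nontrivial composition factor. Since $\varphi$ is finite and birational onto its image, $\mathcal F=\varphi_*IC_W=IC_{\varphi(W)}$ is a simple perverse sheaf. By (R4) and proper base change, $\mathcal H=\mathcal A\oplus\mathcal B$, where
$$\mathcal A=\mathcal H^{-r}(\operatorname{Rad}\mathcal F)|_U,\qquad\mathcal A_t=\mathbb H^{-1}(S_t,IC_W|_{S_t}),\qquad\mathcal B_t=\mathbb H^{-1}(S_t,\mathcal K|_{S_t}).$$
The complex $\mathcal K$ vanishes on $W^\circ$, so $\mathcal B_t\subset N_t\otimes\mathbb C$. Hence $\mathcal V_{\mathbb C}$ is a quotient of $\mathcal A$.

Shrink $U$ so that all cohomology sheaves of $\operatorname{Rad}\mathcal F$ are locally constant on it. Then $\mathcal A[r]=({}^p\mathcal H^0\operatorname{Rad}\mathcal F)|_U$. Restriction to $U$ is exact and takes a simple perverse sheaf to a simple one or to zero. By (R3), $\mathcal A$ has at most one nontrivial composition factor, and the same holds for its quotient $\mathcal V_{\mathbb C}$.

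Next we show that $\mathcal V_{\mathbb C}$ has no trivial composition factor. The variety
$$\{(w,t)\in W'\times\check{\mathbb P}^r: w\in S'_t\}$$
is a $\mathbb P^{r-1}$-bundle over $W'$, so it is a smooth compactification of the family over $U$. Its $H^2$ is spanned by $H^2(W')$ and the hyperplane class of $\check{\mathbb P}^r$, and the latter restricts to zero on $S'_t$. By (R5), $\mathcal H$ is semisimple and its invariants are exactly $I_t\otimes\mathbb C$. So the quotient $\mathcal V_{\mathbb C}$ has no trivial composition factor. ∎

*Proof of Theorem D.* The first assertion follows from (R1) and Lemma 3.1.

(1) For very general $t$, the subspace $\operatorname{NS}(S'_t)_{\mathbb Q}$ is stable under monodromy, by (R5). Its image in $V_t$ is therefore a subrepresentation. It is a proper one, because $V_t^{0,2}\ne0$. By Lemma 3.3 it is zero. Lemmas 3.2 and 3.1 now give $Q_t=0$.

(2) Here $V_t$ has type $(1,1)$. By semisimplicity of Hodge structures and the Lefschetz $(1,1)$ theorem, $\operatorname{NS}(S'_t)_{\mathbb Q}$ maps onto $V_t$. So $Q_t\otimes\mathbb Q\cong V_t$ for all $t\in U$, and it suffices to find one $t\in U$ with $V_t\ne0$.

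Suppose $S_{t_0}$ has an ordinary double point at $w\in W^\circ$, and choose a Milnor ball in $W^\circ$ around $w$. For $t\in U$ close to $t_0$, the part of $S_t$ in the ball is a Milnor fibre of the double point. It contains a sphere $\delta$ with $\delta^2=-2$. This sphere is null-homologous in $W'$ and lies in $S_t^\circ$, so it is orthogonal to $I_t+N_t$. Since $\delta^2\ne0$, its class is not in $I_t+N_t$. ∎

## 4. Proof of Theorem A, except part 3

On the normalized blow-up $W$, write $\mathcal I_Z\mathcal O_W=\mathcal O_W(-E)$ and put
$$H=b^*\mathcal O_X(1),\qquad M=(d-1)H-E,\qquad L=H+M .$$
The sections of $\mathcal I_Z(d-1)$ generate $M$ and define a morphism $\mu:W\to\mathbb P^m$. The sections of $\mathcal I_Z(d)$ generate $L$ and define a morphism $\varphi:W\to\mathbb P^r$.

The blow-up $\operatorname{Bl}_ZX$ is a closed subvariety of $\mathbb P^N\times\mathbb P^m$. Products of linear forms with sections of $\mathcal I_Z(d-1)$ give its Segre embedding, and these products are sections of $\mathcal I_Z(d)$. So $\varphi$ is the normalization map followed by a closed immersion. In particular, $L$ is ample, and $\varphi$ is finite and birational onto its image.

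**The exact sequence.** We have $X^\sharp\setminus\bigcup E_i=X\setminus Z$, whose class group is $\operatorname{Cl}X$. This gives exactness except on the left. Suppose $\sum a_iE_i$ is the divisor of a rational function on $X^\sharp$. That function has no zeros or poles on the normal projective variety $X$, so it is constant and all $a_i$ vanish.

**The map $\alpha$.** A general section of $\mathcal I_Z(d)$ defines $Y\subset X$ and a normal irreducible $S\subset W$, and $b$ identifies them away from $Z$. Being a Cartier divisor on a normal variety, $Y$ has pure dimension $n-1$ and no embedded components. Hence $Y$ is integral, and $S\to Y$ factors through a proper birational morphism $c:S\to Y^\nu$.

The images $\varphi(E_i)$ and $\varphi(F_j)$ have dimension $n-1\ge2$. By Bertini, the $E_i$ and $F_j$ restrict to distinct prime divisors $E_i\cap S$ and $F_j\cap S$, each with multiplicity one. These are all the prime divisors of $S$ over $Z$.

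The morphism $c$ contracts $F_j\cap S$, because $\dim b(F_j)\le n-3$. Every fibre of $E_i\to b(E_i)$ has positive dimension, so it meets the ample divisor $S$. Thus $E_i\cap S$ maps onto $b(E_i)$ and is not contracted. It follows that the $\Gamma_i=c(E_i\cap S)$ are distinct and are exactly the prime divisors of $Y^\nu$ over $Z$. We obtain
$$\operatorname{Cl}X^\sharp=\operatorname{Cl}W/\langle F_j\rangle,\qquad\operatorname{Cl}Y^\nu=\operatorname{Cl}S/\langle F_j\cap S\rangle .$$

The restriction $\operatorname{Cl}W\to\operatorname{Cl}S$ is injective by (R1), and it maps $\langle F_j\rangle$ onto $\langle F_j\cap S\rangle$. Therefore $\alpha$ is well defined and injective, and
$$\operatorname{coker}\alpha\cong\operatorname{coker}(\operatorname{Cl}W\to\operatorname{Cl}S).\tag{2}$$
Part 1 now follows from (R1), and part 2 from Theorem D.

**Part 4.** Under (a), the set $X^\sharp\cap b^{-1}(\operatorname{Sing}X)$ contains no divisor. Pulling back line bundles from $X_{\rm reg}$ therefore splits $\operatorname{Cl}X^\sharp\to\operatorname{Cl}X$. The composite of this splitting with $\alpha$ is the usual restriction map.

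Under (a) and (b), the local ring of $X$ at the generic point of $Z_i$ is regular, and $\mathcal I_Z$ contains an element of order one there. Since $\mathcal I_Z(d)$ is globally generated, a general $Y$ is regular at that point. As $Y\setminus Z$ is normal, $Y$ is regular in codimension one. So $\operatorname{Cl}Y^\nu=\operatorname{Cl}Y$, and the $\Gamma_i$ are identified with the supports of the $Z_i$. ∎

**Remark.** In [BN3] it is also asserted that $Y$ is normal under (a) and (b). This is true if $X$ satisfies Serre's condition $S_3$ along $Z$, but not in general. If $X$ is the cone over a projectively normal abelian surface and $Z$ is the vertex, then $X$ has depth two at $Z$ and $Y$ has depth one there. The statement about class groups is unaffected.

## 5. The classification in dimension three

Now let $n=3$. Let $W'\to W$ be a projective resolution with canonical class $K$. We keep the letters $H,M,L,E$ for the pullbacks to $W'$.

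The first lemma is classical adjunction theory. We include a proof.

**Lemma 5.1.** *Let $T\subset\mathbb P^N$ be an integral surface, $T'\to T$ a resolution, and $H$ the pullback of $\mathcal O(1)$. Then $H^0(K_{T'}+H)=0$ if and only if $T$ is special.*

*Proof.* The space $H^0(K_{T'}+H)$ is independent of the resolution, and it vanishes for $(\mathbb P^2,\mathcal O(2))$. If $T$ is covered by lines, some line has a strict transform $\ell\cong\mathbb P^1$ with $\ell^2\ge0$. Then $\ell$ is nef and $(K_{T'}+H)\cdot\ell=-1-\ell^2<0$, so again there are no sections.

Conversely, assume $H^0(K_{T'}+H)=0$. After contracting curves, we may assume that $T'$ has no $(-1)$-curve of $H$-degree zero.

We claim that $K_{T'}+H$ is not nef. Suppose it is. A general $C\in|H|$ is smooth and connected, and it has genus $g\ge1$ by adjunction. Since $H^1(K_{T'}+H)=0$, the sequence
$$0\to K_{T'}\to K_{T'}+H\to K_C\to0$$
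gives $p_g(T')=0$ and $q(T')=g$.

If $g=1$, then $(K_{T'}+H)\cdot H=0$, and the Hodge index theorem gives $K_{T'}+H\equiv0$. Then $-K_{T'}$ is nef and big, so $q(T')=0$, a contradiction.

If $g\ge2$, then $\chi(\mathcal O_{T'})<0$. So $T'$ maps to a curve of genus $g$ with general fibre $\ell\cong\mathbb P^1$. The curve $C$ dominates the base, and Hurwitz's formula forces $H\cdot\ell=1$. Then $(K_{T'}+H)\cdot\ell=-1$, again a contradiction. This proves the claim.

By the cone theorem, $K_{T'}+H$ is negative on some $K_{T'}$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, since such a curve would have $H$-degree zero. So either $T'$ is a $\mathbb P^1$-bundle whose fibres have $H$-degree one, or $T'=\mathbb P^2$ and $H$ has degree one or two. In each case $T$ is special. ∎

**Lemma 5.2.** *$H^0(W',K+L)=0$ if and only if every component of a general $T\in|\mathcal I_Z(d-1)|$ is special.*

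*Proof.* Let $T'\in|M|$ be the divisor on $W'$ corresponding to $T$. It is a general member of a base point free system. So it is smooth and has no component that is exceptional over $X$. Its components are thus resolutions of the components of $T$.

We have $(K+L)|_{T'}=K_{T'}+H$ and $H^1(W',K+H)=0$. Hence the restriction map
$$H^0(W',K+L)\to H^0(T',K_{T'}+H)$$
is surjective. A fixed nonzero section of $K+L$ has nonzero restriction to a general $T'$. So the source vanishes if and only if the target does. Now apply Lemma 5.1. ∎

**Lemma 5.3.** *If $|\mathcal I_Z(d-1)|$ is composed with a pencil of planes, then $\alpha$ is surjective for general $Y$.*

*Proof.* Let $W\to C$ be the Stein factorization of $\mu$, with general fibre $\Phi$. The bundle $M$ is pulled back from the smooth curve $C$, so $L^2\cdot\Phi=H^2\cdot\Phi=1$.

Every fibre of $S\to C$ therefore has $L$-degree one. Since $L$ is ample, every fibre is a prime divisor with multiplicity one. The generic fibre carries the globally generated line bundle $L$ of degree one, so it is a projective line, with Picard group generated by $L$. Thus $\operatorname{Cl}S$ is generated by $L$ and the fibres, and all of these come from $W$. Conclude by (2). ∎

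**Lemma 5.4.** *If $|\mathcal I_Z(d-1)|$ is not composed with a pencil of planes, then some member of $|\mathcal I_Z(d)|$ has an ordinary double point at a point of $X_{\rm reg}\setminus Z$.*

*Proof.* The map $\mu$ is not constant. Otherwise $\mathcal I_Z(d-1)$ would be generated by one section, and since $d\ge2$, the scheme $Z$ would be a nonempty divisor.

Choose a general point $w\in X_{\rm reg}\setminus Z$. Dehomogenize using a linear form and a section of $\mathcal I_Z(d-1)$ that do not vanish at $w$. The linear forms become a space $A$ of functions near $w$, and the sections of $\mathcal I_Z(d-1)$ become a space $B$. Both spaces contain $1$, and every cotangent vector at $w$ is the differential of an element of $A$ vanishing at $w$. It suffices to find a function in the span of $A\cdot B$ that vanishes to order two at $w$ and has nondegenerate quadratic part.

*Case $\dim\mu(W)\ge2$.* There are local analytic coordinates $x,y,z$ centred at $w$ with $x,y\in B$. Choose $a_1,a_2\in A$ vanishing at $w$, with differentials $dx$ and $dz$ there. Then $xa_1+ya_2$ has quadratic part $x^2+yz$.

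*Case $\dim\mu(W)=1$.* Choose $x\in B$ with $x(w)=0$ and $dx\ne0$ at $w$, and complete it to coordinates $x,y,z$. The germ $\{x=0\}$ is the fibre of $\mu$ through $w$. It is not a plane, so its second fundamental form at the general point $w$ is nonzero. In other words, some $a\in A$ restricts to a function of order exactly two on $\{x=0\}$.

For a suitable constant $\lambda$, the function $a-\lambda x$ has order two at $w$. Its quadratic part is $q(y,z)+x\,l(x,y,z)$, with $q\ne0$ and $l$ linear. By adding $xa'$, where $a'\in A$ vanishes at $w$, we can make $l$ arbitrary. Choose $y,z$ so that $q=y^2+cz^2$, and take $l=z$. The form $y^2+cz^2+xz$ is nondegenerate. ∎

*Proof of Theorem A(3).* Suppose $(X,Z,d)$ is not exceptional. Then either Lemma 5.3 applies, or $H^0(K+L)\ne0$ by Lemma 5.2. In the second case, apply Theorem D(1) and formula (2).

Suppose $(X,Z,d)$ is exceptional. Then Lemmas 5.2 and 5.4 verify the hypotheses of Theorem D(2), and formula (2) shows that $\alpha$ is not surjective. ∎

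*Proof of Corollary B.* Put $j=d-k\ge2$. Let $T'\in|kH-E|$ be the smooth divisor on $W'$ given by a general section of $\mathcal I_Z(k)$. Let $T_1$ be a component of $T'$, and let $C\in|H|_{T_1}|$ be general, of genus $g$. By Kawamata–Viehweg vanishing, both maps in
$$H^0(W',K+L)\to H^0(T_1,K_{T_1}+jH)\to H^0(C,K_C+(j-1)H)$$
are surjective. The last space has dimension $g-1+(j-1)H^2\cdot T_1$. This is positive if $j\ge3$, or if the image of $T_1$ in $X$ is not a plane. Now apply Theorem D(1) and formula (2). For the last statement, take $Z=\emptyset$ and $k=1$. ∎

For sharpness, let $Z\subset\mathbb P^3$ be defined by the $k$-th power of the ideal of a line. A general surface of degree $k+1$ through $Z$ is irreducible, and it is covered by the residual lines in the planes through the given line. So $(\mathbb P^3,Z,k+2)$ is exceptional.

*Proof of Corollary C.* Put $e=d-1\ge3$. By Bertini and (b), a general $T\in|\mathcal I_Z(e)|$ has finite singular locus, so it is normal and irreducible. In particular, the system is not composed with a pencil of planes. Also $(T,\mathcal O(1))\not\cong(\mathbb P^2,\mathcal O(2))$, since a smooth quartic is not rational. So the triple is exceptional exactly when a general $T$ is covered by lines. This is the case if all members are cones.

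Conversely, suppose a general $T$ is covered by lines. If the general line $\ell$ of a covering family avoided $\operatorname{Sing}T$, adjunction would give $e-4=K_T\cdot\ell\le-2$, which is false. So the lines of the family pass through one singular point, and $T$ is a cone. Its vertex $v(T)$ is unique, because $\operatorname{Sing}T$ is finite.

Let $s_0$ be a general section of $\mathcal I_Z(e)$ and $s_1$ an arbitrary one. For small $\tau$, let $v(\tau)$ be the vertex of $s_0+\tau s_1$; it depends holomorphically on $\tau$. In affine coordinates,
$$\partial^\beta(s_0+\tau s_1)(v(\tau))=0\qquad\text{for }|\beta|\le e-1 .$$
Differentiating at $\tau=0$ gives $\partial^\beta s_1(v(0))=0$ for $|\beta|\le e-2$. Hence $\mathcal I_Z\subset\mathfrak m_{v(0)}^2$. By (b), only finitely many points have this property. So the vertex is the same for all general $T$, and by continuity every member is a cone with that vertex. ∎

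## 6. Proof of Theorem E

We project the singularity to a hypersurface, perturb the equation, and normalize. This is the strategy of Parameswaran and van Straten for surfaces [PvS]. As in [BN2], we encode the perturbations by a base locus. Our base locus violates (b) along the double locus of the projection, so we need the generality of Theorem A.

In this section, $n\ge2$ denotes $\dim A$.

**Lemma 6.1.** *Let $V$ be a normal affine variety of dimension $n$, let $x\in V$, and let $D_1,\dots,D_m$ be prime divisors. There is a finite morphism $\pi:V\to\mathbb A^{n+1}$, birational onto a hypersurface $V_0=\{f=0\}$, with the following properties.*

1. *$\pi^{-1}(0)=\{x\}$ as a set.*
2. *$\operatorname{Sing}V_0$ has exactly one component $\Sigma_0$ of dimension $n-1$. At a general point of $\Sigma_0$, the hypersurface $V_0$ consists of two smooth transversal branches.*
3. *Exactly one prime divisor $D_0$ of $V$ lies over $\Sigma_0$, and it differs from $D_1,\dots,D_m$.*
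4. *$K_V\sim-D_0$.*

*Proof.* Embed $V$ in an affine space, and let $\Lambda$ be the space of restrictions of polynomials of degree $\le3$. Elements of $\Lambda$ take arbitrary values at any four distinct points, and have arbitrary differential at any smooth point.

Let $\pi=(u_0,\dots,u_n)$, with the $u_i\in\Lambda$ general. This map is finite by Noether normalization. Counting conditions on $(u_0,\dots,u_n)$ gives the following.

- No point $q\ne x$ has $\pi(q)=\pi(x)$, since $n-(n+1)<0$.
- The locus in $V_{\rm reg}$ where $d\pi$ is not injective has dimension $\le n-2$.
- The triples of distinct points with the same image form a set of dimension $\le3n-2(n+1)=n-2$.
- The pairs $p\ne q$ with $p\in D_i$ and $\pi(p)=\pi(q)$ form a set of dimension $\le(2n-1)-(n+1)=n-2$.

After a translation, the first item gives property 1.

Let $P$ be the complement of the diagonal in $V_{\rm reg}\times V_{\rm reg}$. The morphism from $P$ to projective space given by $(p,q)\mapsto[\mathrm{ev}_p-\mathrm{ev}_q]$, where $\mathrm{ev}_p\in\Lambda^\vee$ is evaluation, determines the set $\{p,q\}$. So it is quasi-finite.

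The double point scheme $P_\pi=\{(p,q)\in P:\pi(p)=\pi(q)\}$ is the preimage of a general linear subspace of codimension $n+1<2n$. By Bertini it is nonempty, smooth and irreducible, of dimension $n-1$. Its smoothness at $(p,q)$ means that $d\pi(T_pV)+d\pi(T_qV)=\mathbb C^{n+1}$.

Let $D_0$ be the closure of the first projection of $P_\pi$. By symmetry it is also the closure of the second projection. It is a prime divisor, and it differs from $D_1,\dots,D_m$ by the last dimension count. Put $\Sigma_0=\pi(D_0)$.

Remove from $V_0$ the closures of the images of $\operatorname{Sing}V$, of the locus where $d\pi$ is not injective, and of the triple points. This removes a set of dimension $\le n-2$. Each remaining point either has one preimage and is smooth, or has two preimages, both in $D_0$, and two smooth transversal branches. This proves birationality and properties 2 and 3.

Finally, consider the Poincaré residue of $dx_0\wedge\dots\wedge dx_n/f$. It has no zeros or poles on the smooth locus of $V_0$. At a normal crossing point it has a simple pole along the double locus on each branch. So its pullback to $V$ has divisor $-D_0$. ∎

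The next lemma is a form of Tougeron's implicit function theorem [To].

**Lemma 6.2.** *Let $O=\mathbb C[[x_0,\dots,x_n]]$, with maximal ideal $\mathfrak m$. Let $f\in O$, let $J$ be the ideal generated by its partial derivatives, and let $\mathfrak c\subset\mathfrak m^2$ be an ideal. For every $g\in\mathfrak cJ^2$ there is an automorphism $\sigma$ of $O$ such that $\sigma(f)=f+g$ and $\sigma(I)=I$ for every ideal $I\supset\mathfrak c$.*

*Proof.* Let $v$ be the column vector of partial derivatives of $f$. Write $g=v^TCv$, where the matrix $C$ has entries in $\mathfrak c$. By Taylor's formula,
$$f(x+y)=f(x)+v^Ty+y^Th(x,y)\,y$$
for some matrix $h$ of power series.

On matrices with entries in $\mathfrak c$, the map $\Theta\mapsto C-\Theta^Th(x,\Theta v)\,\Theta$ is an $\mathfrak m$-adic contraction. So it has a fixed point $\Theta$. Then $y=\Theta v$ has entries in $\mathfrak c\subset\mathfrak m^2$ and satisfies $f(x+y)=f+g$.

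The substitution $\sigma:x\mapsto x+y$ is an automorphism congruent to the identity modulo $\mathfrak c$. So $\sigma(I)\subset I$ whenever $I\supset\mathfrak c$. Equality follows because the ascending chain $\sigma^{-k}(I)$ stabilizes. ∎

*Proof of Theorem E.*

**Step 1: reductions.** Suppose $A$ has an isolated singularity. Generators of $G$ are represented by rank one reflexive $R$-modules, which are locally free on the punctured spectrum. By (R6) they come from the henselization of $A$. Hence they come from the local ring $A'$ of some étale neighbourhood. By faithful flatness, the resulting $A'$-modules are reflexive of rank one. Replacing $A$ by $A'$, we may assume in all cases that $G\subset\operatorname{Cl}A$.

Write $A=\mathcal O_{V,x}$ with $V$ normal and affine. Every class in $\operatorname{Cl}V$ contains a prime divisor. Indeed, take generators of the corresponding reflexive module, together with their products with the affine coordinates. These sections embed $V_{\rm reg}$ in a projective space, and Bertini applies because $n\ge2$.

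So we may choose prime divisors $D_1,\dots,D_m$ on $V$ whose classes in $\operatorname{Cl}A$ generate $G$. Apply Lemma 6.1. Since $[D_0]=-[\omega_A]\in G$, the classes of $D_0,\dots,D_m$ also generate $G$.

Put $\Sigma_i=\pi(D_i)$. For $i\ge1$ we have $\Sigma_i\ne\Sigma_0$, so $V_0$ is smooth at the generic point of $\Sigma_i$. Thus for every $i\ge0$, the divisor $D_i$ is the only prime divisor of $V$ over $\Sigma_i$.

**Step 2: the base locus.** In $\mathbb C[x_0,\dots,x_n]$, let $\mathfrak p_i$ be the ideal of $\Sigma_i$, let $\mathfrak m$ be the ideal of the origin, and let $J$ be generated by the partial derivatives of $f$. Put
$$\mathfrak c=\mathfrak m^2\mathfrak p_0^2\cdots\mathfrak p_m^2,\qquad\mathfrak a=(f)+\mathfrak cJ^2 .$$
The zero set of $\mathfrak a$ is $\operatorname{Sing}V_0\cup\{0\}\cup\bigcup_i\Sigma_i$. It has codimension two in $\mathbb A^{n+1}$, and its codimension two components are the $\Sigma_i$.

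Let $Z\subset\mathbb P^{n+1}$ be the scheme-theoretic closure of the subscheme defined by $\mathfrak a$. Sections of $\mathcal I_Z(d)$ are the polynomials $F\in\mathfrak a$ of degree $\le d$. Take $d\gg0$ and $F$ very general, and let $V'$ be the normalization of $\{F=0\}\subset\mathbb A^{n+1}$.

The map $\alpha$ is an isomorphism, by Theorem A(1) if $n\ge3$ and by Corollary B if $n=2$. The hyperplane class is trivial on $V'$. Therefore $\operatorname{Cl}V'$ is generated by the prime divisors lying over the $\Sigma_i$.

We may also assume that
$$F=af+g,\qquad g\in\mathfrak cJ^2,\qquad a\notin\mathfrak m\cup\mathfrak p_0\cup\dots\cup\mathfrak p_m .$$
To see this, choose a linear map $F\mapsto a_F$ with $F-a_Ff\in\mathfrak cJ^2$ and $a_f=1$. The excluded $F$ then lie in finitely many proper linear subspaces.

**Step 3: exactly one prime divisor $D_i'$ of $V'$ lies over $\Sigma_i$.** Work in the two-dimensional regular local ring of $\mathbb A^{n+1}$ at $\mathfrak p_i$.

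For $i\ge1$, the function $f$ has order one and $g$ has order at least two. So $\{F=0\}$ is regular at this point, and the claim follows.

For $i=0$, the function $f$ has order two. Its initial form is a binary quadratic form $q$ over the field $\mathbb C(\Sigma_0)$, with nonzero discriminant. Since $J\subset\mathfrak p_0$, the function $g$ has order at least four. So the initial form of $F$ is a nonzero multiple of $q$.

A curve germ with such an initial form is normalized by blowing up the closed point once. The points over the closed point correspond to the irreducible factors of $q$. For $f$ there is exactly one such point, by Lemma 6.1(3). Hence there is exactly one for $F$.

**Step 4: comparing completions.** Apply Lemma 6.2 to $g/a\in\mathfrak cJ^2O$. We obtain an isomorphism $O/(f)\cong O/(F)$ that matches the ideals generated by each $\mathfrak p_i$.

For varieties, normalization commutes with completion. Since $\pi^{-1}(0)=\{x\}$, the normalization of $O/(f)$ is $R$. The normalization of $O/(F)$ is the product of the rings $\widehat{\mathcal O}_{V',y}$ over the points $y$ above the origin. So there is exactly one such point $y$, and $B=\mathcal O_{V',y}$ satisfies $\widehat B\cong R$. This isomorphism takes $\mathfrak p_i\widehat B$ to $\mathfrak p_iR$.

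The image of $[D_i]$ in $\operatorname{Cl}R$ is the sum of the height one primes of $R$ containing $\mathfrak p_i$, each with multiplicity one. This holds because $D_i$ is the only prime divisor over $\Sigma_i$ and its completed local rings are reduced. (The sum is empty if $x\notin D_i$.) By Step 3, the same description holds for the image of $[D_i']$ in $\operatorname{Cl}\widehat B$. So the isomorphism takes $[D'_i]$ to $[D_i]$.

The map $\operatorname{Cl}V'\to\operatorname{Cl}B$ is surjective, so the $[D'_i]$ generate $\operatorname{Cl}B$ by Step 2. The image of $\operatorname{Cl}B$ in $\operatorname{Cl}R$ is therefore $\langle D_0,\dots,D_m\rangle=G$.

For the last assertions, take $G=\langle\omega_R\rangle\subset\operatorname{Cl}A$. If $\omega_R\cong R$, then $\operatorname{Cl}B=0$, so $B$ is a UFD. Conversely, if $R$ is the completion of a geometric UFD $B$, then $\omega_R=\omega_B\otimes R\cong R$. ∎

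## References

- **[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- **[BN1]** J. Brevik, S. Nollet, *Noether–Lefschetz theorem with base locus*, Int. Math. Res. Not. (2011), 1220–1244.
- **[BN2]** J. Brevik, S. Nollet, *Srinivas' problem for rational double points*, arXiv:1403.2423.
- **[BN3]** J. Brevik, S. Nollet, *Grothendieck–Lefschetz theorem with base locus*, arXiv:1601.05846.
- **[BN4]** J. Brevik, S. Nollet, *Geometric divisors in normal local domains*, arXiv:1606.01977.
- **[BN5]** J. Brevik, S. Nollet, *Moishezon's theorem and degeneration*, J. Algebra 544 (2020), 463–482.
- **[Br]** J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).
- **[CDK]** E. Cattani, P. Deligne, A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).
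- **[De]** P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- **[DF]** V. Di Gennaro, D. Franco, *Noether–Lefschetz theory with base locus*, arXiv:1205.4528.
- **[El]** R. Elkik, *Solutions d'équations à coefficients dans un anneau hensélien*, Ann. Sci. École Norm. Sup. 6 (1973).
- **[GM]** M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
- **[Ji]** L. Ji, *The Noether–Lefschetz theorem in arbitrary characteristic*, arXiv:2107.12962.
- **[Jo]** J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.
- **[Kl]** R. Kloosterman, *Noether–Lefschetz theorem for hypersurface sections of singular threefolds*, arXiv:1403.3609.
- **[KW]** R. Kiehl, R. Weissauer, *Weil Conjectures, Perverse Sheaves and $\ell$-adic Fourier Transform*, Springer, 2001.
- **[Mo]** B. Moishezon, *Algebraic homology classes on algebraic varieties*, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967).
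- **[PS]** A. J. Parameswaran, V. Srinivas, *A variant of the Noether–Lefschetz theorem: some new results on unique factorisation domains*, J. Algebraic Geom. 3 (1994), 81–115.
- **[PvS]** A. J. Parameswaran, D. van Straten, *Algebraizations with minimal class group*, Internat. J. Math. 4 (1993), 989–996.
- **[RS1]** G. V. Ravindra, V. Srinivas, *The Grothendieck–Lefschetz theorem for normal projective varieties*, J. Algebraic Geom. 15 (2006).
- **[RS2]** G. V. Ravindra, V. Srinivas, *The Noether–Lefschetz theorem for the divisor class group*, J. Algebra 322 (2009).
- **[Sr]** V. Srinivas, *Some geometric methods in commutative algebra*, Adv. Stud. Pure Math. 33 (2002).
- **[To]** J.-C. Tougeron, *Idéaux de fonctions différentiables I*, Ann. Inst. Fourier 18 (1968).
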